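# Stretched-exponential relaxation of facilitated spin models on random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytical theories of the Fredrickson-Andersen model on random networks rely on closures whose error is unknown. Here we bound the late-time relaxation of the persistence $\phi(t)$ without any closure, for bounded degree distributions and facilitation $f\ge2$. We prove that $\phi(t)$ reaches its limit exponentially if and only if the temperature exceeds the critical temperature of the regular network of minimal degree. At lower temperatures, with finitely many exceptions, the decay lies between two stretched exponentials. This range contains the glass phase, even on the Bethe lattice. At low temperature both stretching exponents equal $T\ln f/(f-1)+O(T^2)$. We also obtain a hierarchy of finite master equations that converges to $\phi(t)$ uniformly in time.

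## I. Introduction

Facilitated spin models test how much of glassy behavior can be produced by kinetic rules alone. The Fredrickson-Andersen (FA) model [1] has independent spins at equilibrium, yet on a locally tree-like network it freezes at a temperature $T_c$. The frozen fraction $\Phi$ follows from bootstrap percolation [2].

The way in which the persistence $\phi(t)$ tends to $\Phi$ is much harder to calculate. Fennell, Gleeson and Cellai [3] introduced a four-state approximate master equation (AME) for this purpose. It agrees well with simulations away from $T_c$, but it comes with no error estimate. Perrupato and Rizzo [4] later derived the equation of mode-coupling theory (MCT) for the critical regime, assuming a numerically observed hierarchy of blocking events. Corrections to it were computed in [5]. Away from critical points, the MCT equations predict an exponential approach to the plateau [6].

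The closest rigorous results concern regular trees. Martinelli and Toninelli [7] proved that the spectral gap is positive in the liquid, which implies exponential decay of $\phi(t)$ [8]. They also showed that, in the glass, the gap of a finite ball is exponentially small in its radius. Power laws at a continuous transition were obtained for an oriented model in [9]. The statics of the glass was solved in [10], where the initial condition is observed to act as quenched disorder. To our knowledge, the late-time decay of $\phi(t)-\Phi$ has not been established in the glass, or on networks with unequal degrees.

In this paper, we treat both cases. The decay is governed by rare regions, as in the Griffiths phase of disordered magnets [11–13]. Related effects occur in kinetically constrained models with imposed disorder [14]. In the FA glass no disorder has to be imposed, because the frozen spins supply it.

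The paper is organized as follows. Section II defines the model and Sec. III sets up the method. Section IV states the results, which are proved in Sec. V with the help of three appendices. Section VI concludes.

## II. The Fredrickson-Andersen model

Each node carries a spin $\sigma_x=\pm1$. We write $c_x=1$ if at least $f$ neighbors of $x$ are down, and $c_x=0$ otherwise. A down spin flips at rate $c_x$, and an up spin at rate $c_xe^{-1/T}$. The initial state is drawn from the equilibrium measure $\mu$, in which spins are independently up with probability $\rho$ and down with probability $q$:

$$\rho=\frac1{1+e^{-1/T}}>\frac12,\qquad q=1-\rho .$$

The network is a configuration model with degree distribution $p_k$. Its smallest degree is $k_0\ge1$ and its largest is $K<\infty$. We assume $2\le f<K$.

The persistence $\phi(t)$ is the fraction of spins that have not flipped by time $t$, in the limit of infinite network size. Construct the dynamics from rate-one Poisson clocks. Information then reaches a node from distance $R$ within time $t$ only if the clocks along a path ring in succession. This has probability at most

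$$(Kt)^R/R!\le(eKt/R)^R. \tag{1}$$

Hence $\phi(t)$ is the probability that the origin $o$ of the limiting random tree has not flipped. In this tree, $o$ has $k$ children with probability $p_k$. Every other node has $k-1$ children with probability $\tilde p_k=kp_k/\langle k\rangle$.

Below, $\mathbb E$ averages over all the randomness that remains. The positive constants $c,C$ depend only on $T$, $f$ and $p_k$, and may change from line to line.

## III. The killed master equation approach

Fix the tree and the initial value $s$ of $\sigma_o$. Until the origin flips, the other spins evolve with $\sigma_o=s$. The flip occurs at rate $\kappa_sc_o$, where $\kappa_-=1$ and $\kappa_+=q/\rho$.

The probability that it has not occurred by time $t$ is therefore $e^{-tH}1$. By detailed balance, $H$ is self-adjoint on $L^2(\mu)$, with quadratic form [15]

$$Q(g)=q\sum_{x\ne o}\mu\big[c_x(D_xg)^2\big]+\kappa_s\,\mu\big[c_og^2\big],\qquad \kappa_s\ge q. \tag{2}$$

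Here $D_xg$ is the value of $g$ with $x$ up minus its value with $x$ down.

### A. Released and free nodes

Give each node the threshold $f_x=f$, except that $f_x=f-1$ for the neighbors of $o$ when $s=-1$. For $x\ne o$, set $e_x^0=0$. Set $e_x^{n+1}=1$ if $x$ is down or at least $f_x$ of its children have $e^n=1$, and $e_x^{n+1}=0$ otherwise. The sequence $e^n_x$ is nondecreasing, with limit $e_x$.

We call $x$ *released* if $e_x=1$. We call a node *free* if at least $f_x$ of its children are released. Let $\mathcal A$ be the event that $o$ is free.

Outside $\mathcal A$, consider $o$ together with the connected set of unreleased nodes attached to it. Each of these nodes has fewer than $f$ down neighbors as long as none of them has flipped. So none ever flips, and $\mathcal A^c$ is invariant.

It follows that $g_t=e^{-tH}1_{\mathcal A}$ satisfies $0\le g_t\le1_{\mathcal A}$. Its long-time limit has $Q=0$, so it is unchanged by legal flips and vanishes where $c_o=1$. On $\mathcal A$, finitely many legal flips produce $c_o=1$, so the limit is zero. Thus

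$$\Phi=\sum_s\mu(s)\,\mathbb E\,\mu(\mathcal A^c),\qquad \phi(t)-\Phi=\sum_s\mu(s)\,\mathbb E\,\mu[g_t]. \tag{3}$$

### B. Two ways to bound the persistence

Let $0\le g\le1_{\mathcal A}$. Positivity of $e^{-tH}$ and Jensen's inequality for the spectral measure of $g$ give

$$\mu[g_t]\ge\mu[g\,e^{-tH}g]\ge\mu[g^2]\,e^{-tQ(g)/\mu[g^2]}. \tag{4}$$

For upper bounds we use a weak Poincaré inequality [16]. Suppose that, for both values of $s$ and all such $g$,

$$\mathbb E\,\mu[g^2]\le\tau\,\mathbb E\,Q(g)+\varepsilon. \tag{5}$$

Then $y(t)=\mathbb E\mu[g_t^2]$ obeys $y'=-2\mathbb EQ(g_t)\le-2(y-\varepsilon)/\tau$. Since $\mu[g_{2t}]=\mu[g_t^2]$, we obtain

$$\phi(t)-\Phi\le e^{-t/\tau}+\varepsilon. \tag{6}$$

### C. The quenched environment

Let $\nu$ be the law of the spins conditioned on the tree and on the whole field $(e_x)$. The field determines which nodes are free. It also determines the spin of every non-free node, which is down exactly when it is released.

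Changing finitely many free spins leaves the field unchanged, because a free node is released whatever its spin. Therefore **under $\nu$ the free spins are independent and keep their equilibrium law**.

The same holds when the field is computed in the tree cut at depth $R$. In that case we also condition on the deeper spins. We write $Q_\nu$ for Eq. (2) with $\mu$ replaced by $\nu$ and the sum restricted to free nodes. Then $\mathbb EQ_\nu\le\mathbb EQ$.

## IV. Results

### A. Steady states

Define

$$G_b(z)=\rho\,\Pr\{\mathrm{Bin}(b,1-z)<f\},\qquad G(z)=\sum_k\tilde p_kG_{k-1}(z).$$

For a node with threshold $f$, the probability $z_n$ that $e^n=0$ satisfies $z_0=1$ and $z_{n+1}=G(z_n)$. It decreases to the largest fixed point $Z$ of $G$, and Eq. (3) is the plateau of Ref. [2]. The system is a glass, $\Phi>0$, exactly when $Z>0$.

Put $\lambda=G'(Z)\le1$, and call $T$ *marginal* if $\lambda=1$. Only finitely many temperatures are marginal. Indeed, a marginal $Z$ is a root of $zG'-G$. This is $\rho$ times a fixed polynomial, which is nonzero at $z=1$, and each root allows at most one value of $\rho$.

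Let $Z_b$ be the largest fixed point of $G_b$ and put $\lambda_b=G_b'(Z_b)$. We define $T_G$ as the supremum of the temperatures at which $Z_{k_0-1}>0$. It is the critical temperature of the $k_0$-regular network, and it is infinite if $k_0\le f+1$. Since $G\le G_{k_0-1}$, we have $T_c\le T_G$.

We shall need the shape of $G_b$ for $b\ge f$. We have $G_b(0)=0$ and $G_b'\propto z^{b-f}(1-z)^{f-1}$. So $G_b$ is convex and then concave, or only concave if $b=f$. Hence $zG_b'-G_b$, whose derivative is $zG_b''$, is positive on the convex part and has at most one positive zero.

If $Z_b>0$, it follows that $G_b$ is concave on $[Z_b,1]$. It also follows that $0<\lambda_b<1$, unless $T$ is the critical temperature of $G_b$. In particular, $\rho>1/f$ gives $Z_f>0$ and $\lambda_f<1$ at every temperature. We set

$$\beta_b=\frac{\ln b}{\ln(b/\lambda_b)},\qquad \gamma=\frac{f-1}{\ln f}.$$

### B. Dynamics

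**Theorem 1.** *The following hold for all sufficiently large $t$.*

*(a) If $T>T_G$, then $\Phi=0$ and $e^{-t}\le\phi(t)\le e^{-ct}$.*

*(b) If $T\le T_G$, then $\phi(t)-\Phi$ decays more slowly than every exponential. In the glass,*

$$\phi(t)-\Phi\ge\exp(-Ct^{\beta_f}),\qquad \beta_f<1. \tag{7}$$

*In the liquid with $T<T_G$, the same bound holds with $\beta_{k_0-1}<1$ in place of $\beta_f$.*

*(c) If $T$ is not marginal, there is $\beta>0$ such that*

$$\phi(t)-\Phi\le\exp(-ct^{\beta}). \tag{8}$$

For regular networks, part (a) is known [7, 8].

Let $\pi=(1-Z-q)/[\rho(1-Z)]$ be the probability that a released node with threshold $f$ is free.

**Theorem 2.** *If $f\pi<1$, which holds at all sufficiently low temperatures, then Eq. (8) holds with*

$$\beta=\frac1{7+\gamma\ln(1/q)}. \tag{9}$$

*Moreover $1/\beta_f=\gamma\ln(1/q)+O(q)$. Consequently, the upper and lower limits as $t\to\infty$ of*

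$$\frac{\ln\{-\ln[\phi(t)-\Phi]\}}{\ln t}$$

*both equal $T\ln f/(f-1)+O(T^2)$. The leading term does not depend on the degree distribution.*

Consider the case studied in Ref. [3], $k=4$ and $f=2$, for which $T_c=1/\ln8\simeq0.481$. For $f=2$ one has $1-Z_2=q/\rho$ and $\lambda_2=2q$, so

$$\beta_2=\frac{1}{\log_2(1+e^{1/T})}.$$

This is below $0.316$ throughout the glass. With $u=1-Z$, the condition $2\pi<1$ reads $6u-4u^2<1$ on the branch $u\le1/4$. It holds for $T<1/\ln(4+2\sqrt5)\simeq0.468$. In this range the two exponents are $\beta_2$ and $1/(7+1/\beta_2)$.

As a second example, take $f=2$ and add any positive fraction of degree-4 nodes to a 5-regular network. The relaxation is then non-exponential up to $T_G\simeq0.481$. The pure 5-regular network freezes only at $T\simeq0.342$.

### C. Finite master equations

Let $\phi_R(t)$ be the persistence of the origin when the spins at depth $R$ are held at their initial values. It is obtained by solving finitely many finite linear master equations, one for each ball and boundary configuration.

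**Theorem 3.** *If $T$ is not marginal, there is $\beta>0$ such that*

$$\sup_{t\ge0}|\phi_R(t)-\phi(t)|\le C\exp(-cR^\beta).$$

Unlike the AME, this scheme has an error bound that covers the transient, the tail and the plateau together.

## V. Slow clusters

### A. Lower bounds

Take $s=+1$ and $b\ge f$ with $Z_b>0$. Suppose that $o$ has $d$ children, with $f\le d\le K$, and that every node at depth $1,\dots,h-1$ has $b$ children.

Let $\mathcal B$ be the event that fewer than $f$ children of $o$ have $e^h=1$. It depends only on the spins at depths $1,\dots,h$. It forces $c_o=0$, and $\mu(\mathcal B)\ge Z_b^d$. Bottlenecks of this type go back to Ref. [7].

Suppose that $D_x1_{\mathcal B}\ne0$ for a node $x$ at depth less than $h$. Then the parent of $x$ is up and fewer than $f$ of its children are down, so $c_x=0$. Only the last level contributes to $Q(1_{\mathcal B})$.

The sum of $\mu[(D_x1_{\mathcal B})^2]$ over that level is the derivative of $\mu(\mathcal B)$ with respect to the up probability on that level. Put $\zeta_1=\rho$ and $\zeta_{n+1}=G_b(\zeta_n)$. The chain rule and concavity give

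$$Q(1_{\mathcal B})\le d\prod_{n=1}^{h-1}G_b'(\zeta_n)\le d\,\min\Big\{\lambda_b^{h-1},\ \frac{\zeta_h-Z_b}{\zeta_1-Z_b}\Big\}. \tag{10}$$

For the second entry we used $G_b'(\zeta_n)\le(\zeta_{n+1}-Z_b)/(\zeta_n-Z_b)$.

*The liquid with $T\le T_G$.* Here $Z=0$, so $k_0>f$ and $\mathcal A$ has full measure. Take $b=k_0-1$, for which $Z_b>0$. The tree is $k_0$-regular to depth $h$ with probability at least $e^{-Cb^h}$. Equations (4) and (10) give

$$\phi(t)-\Phi\ge c\exp\big(-Cb^h-Ct\lambda_b^h\big). \tag{11}$$

For $T<T_G$, the choice $h=\lceil\ln t/\ln(b/\lambda_b)\rceil$ yields the exponent $\beta_b$. At $T=T_G$, the second entry in Eq. (10) still tends to zero. So for every $\epsilon>0$ there is $c_\epsilon>0$ with $\phi(t)\ge c_\epsilon e^{-\epsilon t}$.

*The glass.* Call a node *pinned* if it is up and none of its children is released. It never flips, since only its parent can ever be a down neighbor and $f\ge2$. For the same reason, a down node whose children are all pinned never flips. Both kinds of node have positive probability because $Z>0$.

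Now require the following:

- The origin is the root of a complete $f$-ary subtree of depth $h$, made of nodes of degree $K$.
- Each node on the last level of this subtree has $f$ children that are down and have only pinned children.
- All other children of nodes of the subtree are pinned.

This event has probability at least $e^{-Cf^h}$, and it does not involve the spins of the subtree. On it, the origin is free. The subtree evolves as an autonomous finite chain, to which Eqs. (4) and (10) apply with $b=d=f$. We obtain Eq. (11) with $b=f$, and hence Eq. (7). This proves Theorem 1(b).

### B. Upper bounds

Let $\chi_x^n$ indicate that at least $f_x$ children of $x$ have $e^n=1$. The proof rests on two lemmas. The first adapts the martingale method of Ref. [7] to the measure $\nu$ and tracks the dependence on the range $\ell$.

**Lemma 1** (Appendix A). *Suppose that $o$ is free and that $\nu(\chi_x^\ell=0)\le1/[4(\ell+1)]$ for every free $x$. Then $\nu[g^2]\le C^\ell Q_\nu(g)$.*

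The second lemma says that environments violating this hypothesis are doubly exponentially rare. In the tree cut at depth $R$, put $r_x^n=e_x\,\nu(e_x^n=0)$.

**Lemma 2** (Appendix B). *If $\lambda<1$, there is an integer $J$ such that, for all $R$, $j$, $\delta>0$ and all $x$ at depth at least two,*

$$\Pr\{r_x^{jJ}>\delta\}\le\exp\big(1-2^j\delta K^{-J}\big).$$

*Proof of Theorem 1(a).* For $T>T_G$ we have $k_0\ge f+2$. The map $G_{k_0-1}$ has zero as its only fixed point, with zero slope, so its iterates vanish at least exponentially. Additional children only help, so these iterates bound $\mu(e_x^n=0)$ on every tree with degrees at least $k_0$.

Hence all nodes of the uncut tree are free almost surely, and $\nu=\mu$. Lemma 1 applies with one fixed $\ell$, which gives Eq. (5) with $\varepsilon=0$. The lower bound holds because flip rates are at most one.

*Proof of Theorem 1(c).* Cut the tree at a large depth $R$, and let $\mathcal A_R\subset\mathcal A$ be the event that $o$ is free in the cut tree. On $\mathcal A\setminus\mathcal A_R$, some node at depth two is released in the full tree but has $e^{R-1}=0$. Since $\lambda<1$,

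$$\Pr(\mathcal A\setminus\mathcal A_R)\le K^2(z_{R-1}-Z)\le Ce^{-cR}. \tag{12}$$

Choose $j=\lceil2\log_2R\rceil$, $\ell=jJ+1$ and $\delta=1/[4K^2(\ell+1)]$. By Lemma 2 and a union bound, all nodes at depths $2,\dots,R$ have $r^{jJ}\le\delta$, except with probability

$$K^{R+1}e^{1-cR^2/\ln R}\le e^{-R}.$$

If a free node has $\chi^\ell=0$, then one of its released children has $e^\ell=0$. If that child is at depth one, it has in turn a released child with $e^{\ell-1}=0$. Thus $\nu(\chi_x^\ell=0)\le K^2\delta$ for all free $x$, and Lemma 1 applies.

Since $\ell=O(\ln R)$, we have $C^\ell\le R^A$ for some constant $A$. On the exceptional events we use $g\le1$. This gives

$$\mathbb E\mu[g^2]\le R^A\,\mathbb EQ(g)+Ce^{-cR}. \tag{13}$$

Equation (6) with $R=\lceil t^{1/(1+A)}\rceil$ proves Eq. (8), with $\beta=1/(1+A)$.

*Proof of Theorem 3.* The proof of Eq. (13) at radius $r\le R$ uses only flips at depth less than $r$. It therefore applies to the dynamics defining $\phi_R$, with $\mathcal A_R$ as the invariant event. Together with Eq. (12), this gives

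$$0\le\phi_R(t)-\Phi\le e^{-t/r^A}+Ce^{-cr}.$$

The same bound holds for $\phi(t)$. For $t\ge R/(e^2K)$, take $r=\lceil R^{1/(1+A)}\rceil$. For smaller $t$, Eq. (1) gives $|\phi_R-\phi|\le e^{-R}$.

### C. The low-temperature exponent

We now work in the uncut tree. On $\mathcal A$, select the first $f$ released children of $o$. For every selected node that is free, select its first $f_x$ released children. Selected nodes that are not free are down, and we call them *anchors*. If $s=-1$, the origin serves as one more anchor child of each free selected neighbor. Every free selected node other than $o$ then has exactly $f$ children in the selection.

The selection depends only on the field $(e_x)$. Below depth one it is a branching process, in which a node has $f$ offspring with probability $\pi$ and none otherwise. If $f\pi<1$, the number of free selected nodes exceeds $n$ with probability at most $Ce^{-cn}$.

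The condition $f\pi<1$ holds at low temperature. The numbers $u_n=1-z_n$ satisfy $u_0=0$ and $u_{n+1}\le q+2^Ku_n^f$. So $1-Z\le2q$ for small $q$, and $\pi\le2^K(2q)^{f-1}$.

To bring the neighbors of $o$ down, we play a pebble game on the selection. A move adds or removes a pebble on a node that has at least $f$ neighbors which are pebbled or are anchors. Such games describe reversible computation [17, 18] and the energy barriers of the East model [19, 20]. In ours, a parent may also help its child.

**Lemma 3** (Appendix C). *Take a rooted tree with $n\ge1$ internal nodes, each with $f$ children, whose leaves are anchors. One can pass from no pebbles to a single pebble on the root in at most $2n^3$ moves, holding at most $\gamma\ln n+f+1$ pebbles at any time.*

Suppose that at most $n$ free nodes are selected. Apply the lemma to the selected neighbors of $o$ in turn. This gives pebbled sets $P_0=\emptyset,P_1,\dots,P_L$, with $L\le2n^3$ and $|P_i|\le M=\gamma\ln n+2f$. They do not depend on the free spins.

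Let $\sigma^P$ denote $\sigma$ with the nodes of $P$ set down. Consecutive configurations $\sigma^{P_i}$ either coincide or differ by one legal flip, and $c_o(\sigma^{P_L})=1$. For any function $Y\ge0$, independence gives

$$\nu[Y(\sigma^P)]\le q^{-|P|}\nu[Y].$$

Write $g(\sigma)$ as $g(\sigma^{P_L})$ plus $L$ increments, and apply the Cauchy–Schwarz inequality. Each of the $L+1$ squares has mean at most $q^{-M-1}Q_\nu(g)$, so

$$\nu[g^2]\le(L+1)^2q^{-M-1}Q_\nu(g)\le Cn^{6+\gamma\ln(1/q)}Q_\nu(g).$$

This is Eq. (5) with $\tau=Cn^{6+\gamma\ln(1/q)}$ and $\varepsilon=Ce^{-cn}$. Taking $n=\lceil t^\beta\rceil$ in Eq. (6) proves Eq. (9).

Finally, $v=1-Z_f$ is the smallest solution of $v=q+\rho v^f$, so $v=q[1+O(q)]$. Since $\lambda_f=\rho fv^{f-1}$,

$$\frac1{\beta_f}=\frac{(f-1)\ln(1/v)-\ln\rho}{\ln f}=\gamma\ln(1/q)+O(q).$$

The condition $f\pi<1$ forces $Z>0$, so Eq. (7) applies. With $\ln(1/q)=1/T+O(e^{-1/T})$, this proves Theorem 2.

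## VI. Conclusions

We have determined exactly when the persistence of the FA model relaxes exponentially on a random network of bounded degree. The threshold is $T_G$, which depends only on $f$ and the smallest degree. Below it, at every non-marginal temperature, the decay is bounded on both sides by stretched exponentials. The two exponents agree to leading order at low temperature.

Any theory that approaches the plateau exponentially therefore misses the final relaxation in the glass. This includes ideal MCT and any finite closure with a linearly stable fixed point. There is no conflict with the simulations of Ref. [3] or with the critical scaling window of Ref. [4], because our bounds concern $t\to\infty$ at fixed $T$.

Several questions remain. We have not proved that a single stretching exponent exists at fixed temperature. We give no upper bound at marginal temperatures, and we do not treat unbounded degrees. The hierarchy $\phi_R$ is controlled but its size grows very quickly with $R$, so the AME remains the cheaper tool at moderate times.

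## Appendix A: Proof of Lemma 1

Let $F$ be the set of free nodes, including $o$. Give $o$ an auxiliary independent equilibrium spin, keeping all thresholds fixed. Put

$$\psi=g\,1\{\sigma_o=s\},\qquad S_n=\sum_{x\in F}\nu[\chi_x^n(D_x\psi)^2].$$

Then $\operatorname{Var}\psi\ge\rho q\,\nu[g^2]$. Since $\chi_x^1\le c_x$, we also have $qS_1\le Q_\nu(g)$.

*Long-range inequality.* Order $F$ by increasing depth. Expand $\psi=\sum_U\psi_U$ in orthogonal products of centered spins, indexed by finite sets $U\subset F$. Let $a_x$ be the sum of $\|\psi_U\|^2$ over the sets whose last element is $x$. Then $\operatorname{Var}\psi=\sum_xa_x$.

Let $\xi_x$ be $\psi$ minus its average over $\sigma_x$. Let $\mathcal F_x$ be generated by the spins up to and including $x$. Then $a_x=\|\nu(\xi_x|\mathcal F_x)\|^2$.

Split $\xi_x=\chi_x^\ell\xi_x+(1-\chi_x^\ell)\xi_x$. The first part has squared norm $\rho q\,\nu[\chi_x^\ell(D_x\psi)^2]$.

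The indicator $\chi_x^\ell$ depends only on the set $\Delta_x$ of free nodes in the $\ell$ generations below $x$. These nodes all come after $x$ in the order. By Cauchy–Schwarz,

$$\big\|\nu\big((1-\chi_x^\ell)\xi_x\big|\mathcal F_x\big)\big\|^2\le\nu(\chi_x^\ell=0)\,\big\|\nu(\xi_x|\mathcal F_x,\sigma_{\Delta_x})\big\|^2 .$$

Every set $U$ contributing to the last norm has its last element in $\{x\}\cup\Delta_x$. Hence

$$a_x\le2\rho q\,\nu[\chi_x^\ell(D_x\psi)^2]+\frac1{2(\ell+1)}\sum_{y\in\{x\}\cup\Delta_x}a_y .$$

Each $y$ occurs for at most $\ell+1$ nodes $x$. Summing over $x$ gives $\operatorname{Var}\psi\le4\rho qS_\ell$, and so $\nu[g^2]\le4S_\ell$.

*Reduction of the range.* Suppose $\chi_x^{n+1}=1$ with $n\ge1$. Then there are at most $f$ up children $y$, each with $\chi_y^n=1$, whose lowering makes $\chi_x^1=1$. These children are free.

Lower them one at a time, flip $x$, and raise them again. This realizes the flip of $x$ in at most $2f+1$ steps, none of which changes any of these $\chi_y^n$.

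Only $x$ and its children are modified. So the weight of a configuration changes by a factor of at most $q^{-f-1}$, and each intermediate configuration arises from at most $2^{K+1}$ initial ones. By Cauchy–Schwarz,

$$\nu[\chi_x^{n+1}(D_x\psi)^2]\le C\Big(\nu[\chi_x^1(D_x\psi)^2]+\sum_{y\in F\text{ child of }x}\nu[\chi_y^n(D_y\psi)^2]\Big).$$

Summing over $x$ gives $S_{n+1}\le C(S_1+S_n)\le2CS_n$. Iterating proves the lemma.

## Appendix B: Proof of Lemma 2

Let $m=R+1-\operatorname{depth}(x)$. In the cut tree $e_x=e_x^m$, so $r_x^n=0$ for $n\ge m$. Assume then that $J\le n<m$.

*A linear recursion.* Suppose that $x$ is released but $e_x^n=0$. Then $x$ is up and has at least $f$ released children, fewer than $f$ of which have $e^{n-1}=1$. So some released child has $e^{n-1}=0$.

Repeating this step gives a descending path $x=x_0,\dots,x_J=y$ with $e_y=1$ and $e_y^{n-J}=0$. Along it, the following event $\mathcal P_y$ holds: for every $i<J$, the node $x_i$ is up and

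$$N_i'\le f-1\le N_i .$$

Here $N_i$ counts the released siblings of $x_{i+1}$, and $N_i'\le N_i$ counts its siblings with $e^{J-i-1}=1$.

Given the field, $\mathcal P_y$ involves only spins in generations $0,\dots,J-1$ below $x$. With $w_y=e_y\,\nu(\mathcal P_y)$, independence under $\nu$ gives

$$r_x^n\le\sum_yw_y\,r_y^{n-J}. \tag{B1}$$

The weights are determined by the tree and the field down to generation $J$. Given these data, the variables $r_y^{n-J}$ with $e_y=1$ are independent, each with its law conditioned on $e_y=1$. If $w_y>0$, then $x_0,\dots,x_{J-1}$ are all free, so $w_y\le\rho^J$.

*The mean weight.* Different sibling subtrees are independent. Therefore $W=\sum_yw_y$ has mean at most $\prod_{i<J}\Lambda_i$, where

$$\Lambda_i=\rho\sum_k\tilde p_k(k-1)\Pr\{N_i'\le f-1\le N_i\}$$

and the probability refers to $k-2$ siblings. That probability is at most $\Pr\{N_i=f-1\}+\Pr\{N_i'\ne N_i\}$. Now

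$$G'(z)=\rho\sum_k\tilde p_k(k-1)\Pr\{\mathrm{Bin}(k-2,1-z)=f-1\}.$$

Since $Z\le z_{m-i-1}\le z_{J-i-1}$, it follows that

$$\Lambda_i\le G'(z_{m-i-1})+K^2(z_{J-i-1}-Z)\le\lambda+C(z_{J-i-1}-Z).$$

Because $\lambda<1$ and $z_n\to Z$, the product tends to zero as $J\to\infty$, uniformly in $m>J$. Also $\Pr\{e_x=1\}\ge q$. We can thus fix $J$ so that

$$w_y\le\tfrac12,\qquad\mathbb E[W\,|\,e_x=1]\le\tfrac14 .$$

*Exponential moments.* Put $\theta=K^{-J}$. We claim that, for every $j\ge0$ and $m\ge1$,

$$\mathbb E\big[\exp(2^j\theta\,r_x^{jJ})\,\big|\,e_x=1\big]\le e^\theta. \tag{B2}$$

This is clear for $j=0$, and whenever $jJ\ge m$. For the step from $j$ to $j+1$, use Eq. (B1) and condition on the weights. Since $2w_y\le1$, Jensen's inequality and the induction hypothesis give

$$\mathbb E\big[\exp(2^{j+1}\theta w_yr_y^{jJ})\big]\le e^{2\theta w_y}.$$

The product over $y$ is $e^{2\theta W}$. As $2\theta W\le1$, this is at most $1+4\theta W$, whose conditional mean is at most $1+\theta\le e^\theta$. This proves Eq. (B2), and Markov's inequality gives the lemma.

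## Appendix C: Proof of Lemma 3

Put $M(n)=\gamma\ln n+f+1$. We prove two statements together, by induction on $n$, each with at most $2n^3$ moves.

- **(A)** The statement of the lemma, with $M(n)$ pebbles.
- **(B)** The same task needs only $M(n)-1$ pebbles if the root has a parent that is pebbled throughout. The parent's pebble is not counted.

Any legal sequence of moves can be reversed, and pebbles elsewhere never obstruct it.

Order the children of each node by the number of internal nodes in their subtrees, largest first. Call the children $j=2,\dots,f$ *light*. The subtree of the $j$th child has $n_j\le n/j$ internal nodes. Concavity of the logarithm gives $j-1\le\gamma\ln j$ for $1\le j\le f$. Hence

$$M(n_j)\le M(n)-(j-1). \tag{C1}$$

Light children are always pebbled in increasing order of $j$ and cleared in decreasing order. So at most $j-2$ other light children hold pebbles while the $j$th is treated. Anchors need no action.

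*Proof of (B).* Pebble the light children by (A), pebble the root, and clear the light children by reversing (B). The peak numbers of pebbles are at most $j-2+M(n_j)$, then $f$, then $(j-1)+M(n_j)-1$. By Eq. (C1), none exceeds $M(n)-1$. The number of moves is at most $1+4\sum_{j\ge2}n_j^3\le2n^3$.

*Proof of (A).* Follow first children from the root to the last internal node. All children of that node are anchors, so it can be pebbled directly. We now slide the pebble up this path. To move it from $x$ to its parent $y$:

1. Pebble the light children of $y$ by (A).
2. Pebble $y$.
3. Clear the light children of $y$ by reversing (B).
4. Pebble the light children of $x$ by (B).
5. Remove the pebble from $x$.
6. Clear the light children of $x$ by reversing (A).

In steps 1 and 6, one pebble is held on the path, and the peak is at most $1+(j-2)+M(n_j)$. In steps 3 and 4, two are held, and the peak is at most $2+(j-2)+M(n_j)-1$. Both are at most $M(n)$ by Eq. (C1). Steps 2 and 5 involve at most $f+1$ pebbles.

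Let the path contain $m$ nodes. The light subtrees hanging from it have at most $n/2$ internal nodes each, and $n-m$ in total. Each is treated at most four times. The number of moves is therefore at most

$$2m+8\,(n/2)^2(n-m)\le2n^3 .$$

## References

[1] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

[2] M. Sellitto, G. Biroli and C. Toninelli, Europhys. Lett. **69**, 496 (2005).

[3] P. Fennell, J. P. Gleeson and D. Cellai, arXiv:1405.0195.

[4] G. Perrupato and T. Rizzo, arXiv:2212.05132.

[5] G. Perrupato, V. Messina and T. Rizzo, arXiv:2612.18833.

[6] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[7] F. Martinelli and C. Toninelli, Ann. Appl. Probab. **23**, 1967 (2013).

[8] N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008).

[9] N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, arXiv:1211.5974.

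[10] G. Perrupato and T. Rizzo, arXiv:2312.01430.

[11] M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).

[12] D. Dhar, M. Randeria and J. P. Sethna, Europhys. Lett. **5**, 485 (1988).

[13] F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys. **188**, 135 (1997).

[14] A. Shapira, arXiv:1812.00774.

[15] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. IV.

[16] M. Röckner and F.-Y. Wang, J. Funct. Anal. **185**, 564 (2001).

[17] C. H. Bennett, SIAM J. Comput. **18**, 766 (1989).

[18] B. Komarath, J. Sarma and S. Sawlani, arXiv:1604.05510.

[19] P. Sollich and M. R. Evans, Phys. Rev. Lett. **83**, 3238 (1999).

[20] F. Chung, P. Diaconis and R. Graham, Adv. Appl. Math. **27**, 192 (2001).
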